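# BSDES ASSOCIATED WITH A MULTIDIMENSIONAL DEGENERATE FSDE: REGULARITY WITHOUT BRACKET CONDITIONS

Claude

*Autonomous unpublished manuscript*

We study decoupled forward–backward SDEs, in any dimension, whose forward coefficients are smooth, bounded and otherwise *arbitrary*. Neither ellipticity, nor Hörmander's condition, nor the UFG condition is assumed. The driver may be nonlinear in $z$ and the terminal function may be *discontinuous*. We prove that the martingale integrand is continuous before maturity, is the derivative of the value function along the volatility, and has the same $L^2$-regularity as in the uniformly elliptic case. The only requirement is that the mean oscillation of the terminal function decay like some positive power. This covers every bounded Hölder payoff and, for a digital option, every strike outside a set of Hausdorff dimension zero. At an exceptional strike the integrand can be unbounded on every time interval. In the linear case we obtain the Kusuoka–Stroock derivative bounds of all orders, with the supremum norm replaced by a Hölder norm of any positive exponent. It follows that cubature on Wiener space keeps its order without the UFG condition.

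**1. Introduction.** This paper concerns the system

$$
(1.1)\qquad
\begin{aligned}
X_t&=x+\int_0^t b(r,X_r)\,dr+\int_0^t\sigma(r,X_r)\,dW_r,\\
Y_t&=g(X_T)+\int_t^T f(r,X_r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r,
\end{aligned}
$$

where $X$ takes values in $\mathbb R^d$ and $W$ is an $n$-dimensional Brownian motion. Its solution is tied to the equation

$$
(1.2)\qquad u_t+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2u)+b\cdot\nabla u+f(t,x,u,\sigma^\top\nabla u)=0,\qquad u(T,\cdot)=g,
$$

by the formulas

$$
(1.3)\qquad Y_t=u(t,X_t),\qquad Z_t=(\sigma^\top\nabla u)(t,X_t).
$$

In finance $Z$ determines the hedge, and its regularity in time governs the error made in discretizing (1.1); see [16].

The second formula in (1.3) and the continuity of $Z$ are classical when all the data are smooth [15] or when $\sigma$ is uniformly elliptic [13]. Zhang [17] allowed $\sigma$ to degenerate and $g$ to be discontinuous at the same time. For $d=n=1$ and $f$ linear in $z$, he proved that each path of $Z$ has at most one discontinuity. He left higher dimensions and nonlinear drivers open.

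In higher dimensions, the results of this kind known to us rest on a structural hypothesis on the forward equation. Gobet and Makhlouf [7] and Geiss, Geiss and Gobet [6] determined the time regularity of $Z$ under uniform ellipticity. The weakest hypothesis in use is the UFG condition, which asks that the Lie brackets of the coefficients be finitely generated. Under it, Kusuoka [9], extending Kusuoka and Stroock [11], bounded all derivatives of the semigroup along the brackets, and Crisan and Delarue [2] treated (1.2). The condition excludes very simple models. For instance, it fails for $dX^1=dW$, $dX^2=h(X^1)\,dt$ as soon as a nonconstant $h$ is constant on some interval. Recent work on kinetic equations, such as [8], admits rough coefficients but keeps a fixed bracket structure.

We show that, for smooth coefficients, no structural hypothesis is needed. It suffices that

$$
(1.4)\qquad \big\|\operatorname{osc}_{B(X_T,\delta)}g\big\|_{L^2}\le C\delta^\alpha\quad\text{for some }\alpha>0.
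$$

Under (1.4), $Z$ is continuous on $[0,T)$ and (1.3) holds, the derivative being taken along the integral curves of the columns of $\sigma$ (Theorem 5.1). Moreover, $Z$ can be approximated by step processes at the rates found in [7] for elliptic diffusions (Theorem 5.2). For $f=0$ and Hölder $g$ we bound the derivatives of all orders (Theorem 4.2), and we remove the UFG condition from the error bound for cubature [10, 12] (Corollary 4.4).

Condition (1.4) cannot be dropped. Example 1 is a digital option on a smooth two-dimensional diffusion for which $Z$ is unbounded on every time interval. Thus the one-dimensional theorem of [17] has no literal extension, and Kusuoka's bounds are false in general.

The main tool is the following observation. Add to $X$ an independent noise of size $\varepsilon$ and fix an integer $m$. On time scales below $\varepsilon^{2/m}$, this noise dominates all brackets of weight greater than $m$. Consequently the perturbed equations, with $\varepsilon$ regarded as one more state variable, form a *single* system satisfying the UFG condition. Derivatives along $\sigma$ therefore cost only powers of $\varepsilon^{-1/m}$, while (1.4) makes the approximation error a fixed power of $\varepsilon$. Since $m$ is arbitrary, the error wins. The idea of playing an approximation error against exploding derivative bounds comes from the study of densities [5, 1].

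We require infinitely differentiable coefficients, so our theorems do not contain those of [17], where one spatial derivative suffices. No finite degree of smoothness would do here (Remark 5.3). Unbounded coefficients and payoffs are not treated.

Section 2 collects notation and known facts. Section 3 constructs the approximation. Section 4 deals with $f=0$, and Section 5 with general $f$.

**2. Preliminaries.** Let $W$ and $B$ be independent Brownian motions of dimensions $n$ and $d$, with augmented filtration $\{\mathcal F_t\}$. The process $B$ is only auxiliary. We write $E_t=E\{\cdot\,|\mathcal F_t\}$ and $\|\cdot\|_p$ for the norm of $L^p(P)$. After a linear change of time we may assume $T\le1$. The space $C_b^\infty$ consists of the functions that are bounded together with all their derivatives. Our *Standing Assumptions* are:

(A1) $b,\sigma\in C_b^\infty(\mathbb R\times\mathbb R^d)$;

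(A2) $f$ is continuous and uniformly Lipschitz in $(x,y,z)$, and $f(\cdot,\cdot,0,0)$ is bounded;

(A3) $g$ is bounded and Borel measurable.

Constants $C$ may depend on the data and on fixed exponents such as $m,p,\alpha$. They never depend on $\varepsilon$, on the scale $\ell$, or, unless we say so, on $(t,x)$.

Let $(X^{t,x},Y^{t,x},Z^{t,x})$ solve (1.1) started from $(t,x)$. We drop the superscripts once the initial point has been specified. Put $u(t,x)=Y^{t,x}_t$ and $P_{t,s}\varphi(x)=E\varphi(X^{t,x}_s)$. It is well known [4] that $u$ is bounded and Borel, and that $Y^{t,x}_s=u(s,X^{t,x}_s)$. We also use the standard $L^2$ stability estimate for Lipschitz BSDEs from [4].

For any initial point and any later time $t$,

$$
(2.1)\qquad E\int_t^T|Z_s|^2ds\le C\big(\Theta(t)+(T-t)^2\big),\qquad \Theta(t):=E|g(X_T)-E_tg(X_T)|^2.
$$

Indeed, $\int_t^TZ\,dW=\xi-E_t\xi$ with $\xi=g(X_T)+\int_t^Tf\,ds$, and $|f|\le C(1+|Z|)$ along the solution. So the left side $R$ of (2.1) satisfies $R\le2\Theta(t)+C(T-t)^2+C(T-t)R$. This proves (2.1) for small $T-t$. For the other $t$ it follows from $R\le C$.

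To measure the regularity of $g$, define

$$
o_\delta(y)=\sup\{|g(y')-g(y'')|:\ |y'-y|<\delta,\ |y''-y|<\delta\},\qquad \omega(t,x;\delta)=\|o_\delta(X_T^{t,x})\|_2,
$$

and, for $\alpha\in(0,1]$,

$$
(2.2)\qquad \lambda_\alpha(t,x)=1+\sup_{\delta>0}\delta^{-\alpha}\omega(t,x;\delta).
$$

The function $o_\delta$ is bounded and lower semicontinuous.

A *word* $\gamma$ is a finite sequence of letters from $\{0,\dots,N\}$. Its weight $|\gamma|$ is its length, with each $0$ counted twice. Let $\mathcal A_N$ be the set of nonempty words other than $(0)$. Given vector fields $A_0,\dots,A_N$, set $A_{\gamma i}=[A_\gamma,A_i]$. The following theorem is due to Kusuoka [9]; expositions are in [2, 3].

LEMMA 2.1. *Let $A_0,\dots,A_N$ be $C_b^\infty$ vector fields on $\mathbb R^D$, and let $\xi^y$ solve the Stratonovich equation $d\xi=A_0(\xi)\,ds+\sum_{i\ge1}A_i(\xi)\circ d\widetilde W^i$, $\xi_0=y$. Assume the UFG condition at level $m$: every $A_\gamma$, $\gamma\in\mathcal A_N$, is a linear combination, with $C_b^\infty$ coefficients, of the $A_{\gamma'}$ with $\gamma'\in\mathcal A_N$ and $|\gamma'|\le m$.*

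*Let $\gamma_1,\dots,\gamma_k\in\mathcal A_N$ have weights at most $m$ and total weight $\kappa$. Then there are random variables $\Phi(s,y)$, with $\sup_{s\in(0,1],\,y}\|\Phi(s,y)\|_q<\infty$ for all $q<\infty$, such that*

$$
A_{\gamma_1}\cdots A_{\gamma_k}E\varphi(\xi_s^y)=s^{-\kappa/2}E\{\Phi(s,y)\varphi(\xi^y_s)\},\qquad \varphi\in C_b^\infty,\ s\in(0,1].
$$

Let $\sigma_1,\dots,\sigma_n$ be the columns of $\sigma$. The vector fields of (1.1) are

$$
V_i=\sigma_i\cdot\nabla\quad(1\le i\le n),\qquad V_0=\partial_t+\Big(b-\tfrac12\sum_{i=1}^n V_i\sigma_i\Big)\cdot\nabla .
$$

No $V_\gamma$ with $\gamma\in\mathcal A_n$ has a $\partial_t$ component. For a function $\varphi$ that is not smooth, $V_\gamma\varphi(t,x)$ denotes its derivative at $x$ along the integral curve of $V_\gamma(t,\cdot)$.

**3. A nondegenerate approximation.** Let $\varepsilon\in(0,1]$. Let $f_\varepsilon$ and $g_\varepsilon$ be the mollifications of $f$ in $(x,y,z)$ and of $g$ in $x$, by smooth probability densities supported in the open ball of radius $\varepsilon$. Consider

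$$
\begin{aligned}
X^\varepsilon_s&=x+\int_t^sb(r,X^\varepsilon_r)\,dr+\int_t^s\sigma(r,X^\varepsilon_r)\,dW_r+\varepsilon(B_s-B_t),\\
Y^\varepsilon_s&=g_\varepsilon(X_T^\varepsilon)+\int_s^Tf_\varepsilon(r,X^\varepsilon_r,Y^\varepsilon_r,Z^\varepsilon_r)\,dr-\int_s^TZ_r^\varepsilon\,dW_r-\int_s^T\widetilde Z^\varepsilon_r\,dB_r .
\end{aligned}
$$

Put $N=n+d$, $V_{n+j}=\varepsilon\partial_j$ for $1\le j\le d$, and $\mathcal L^\varepsilon=V_0+\frac12\sum_{i=1}^NV_i^2$. Let $P^\varepsilon_{t,s}$ be the transition operators of $X^\varepsilon$. The problem

$$
(3.1)\qquad \mathcal L^\varepsilon u^\varepsilon+f_\varepsilon(t,x,u^\varepsilon,z^\varepsilon)=0,\qquad z^\varepsilon:=(V_1u^\varepsilon,\dots,V_nu^\varepsilon),\qquad u^\varepsilon(T,\cdot)=g_\varepsilon,
$$

is uniformly parabolic, and its data are smooth in all variables other than $t$. By the classical theory it has a solution whose spatial derivatives of all orders are bounded and continuously differentiable in $t$. We have $Y^\varepsilon_s=u^\varepsilon(s,X_s^\varepsilon)$, $Z^\varepsilon_s=z^\varepsilon(s,X^\varepsilon_s)$ and $|u^\varepsilon|\le C$.

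For the initial point $(t,x)$ define $\Delta_\varepsilon(t,x)\ge0$ by

$$
\Delta_\varepsilon(t,x)^2=E\Big\{\sup_{t\le s\le T}|Y_s^\varepsilon-Y_s|^2+\int_t^T\big(|Z_s^\varepsilon-Z_s|^2+|\widetilde Z^\varepsilon_s|^2\big)ds\Big\}.
$$

LEMMA 3.1. *We have $\Delta_\varepsilon(t,x)\le C\big(\omega(t,x;2\sqrt\varepsilon)+\sqrt\varepsilon\big)\le C\lambda_\alpha(t,x)\,\varepsilon^{\alpha/2}$.*

PROOF. Gronwall's inequality gives $E\sup_s|X^\varepsilon_s-X_s|^2\le C\varepsilon^2$. Hence

$$
(3.2)\qquad P\{|X_T^\varepsilon-X_T|\ge\sqrt\varepsilon\}\le C\varepsilon .
$$

Outside this event, $|g_\varepsilon(X^\varepsilon_T)-g(X_T)|\le o_{2\sqrt\varepsilon}(X_T)$. Since $|f_\varepsilon-f|\le C\varepsilon$, the stability estimate yields the claim. □

The next estimate is the basis of everything that follows.

THEOREM 3.2. *Let $m\ge1$ be an integer and $p>1$. Let $\gamma_1,\dots,\gamma_k\in\mathcal A_N$ have weights at most $m$ and total weight $\kappa$. Then, for all $\varepsilon\in(0,1]$, $\varphi\in C_b^\infty(\mathbb R^d)$ and $0<s-t\le\varepsilon^{2/m}$,*

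$$
(3.3)\qquad |V_{\gamma_1}\cdots V_{\gamma_k}P^\varepsilon_{t,s}\varphi|\le C(s-t)^{-\kappa/2}\big(P^\varepsilon_{t,s}|\varphi|^p\big)^{1/p}.
$$

PROOF. On the space $\mathbb R^{d+2}$ of points $(t,x,\varrho)$, put $\chi=\sin\varrho$ and

$$
A_0=\chi^2V_0,\qquad A_i=\chi V_i\quad(1\le i\le n),\qquad A_{n+j}=\chi^{m+1}\partial_j\quad(1\le j\le d).
$$

These fields belong to $C_b^\infty$, do not involve $\varepsilon$, and annihilate $\chi$. For $\gamma\in\mathcal A_N$ we therefore have

$$
A_\gamma=\chi^{a}\sum_{j=1}^dc_j(t,x)\,\partial_j
$$

with an integer $a\ge|\gamma|$ and $c_j\in C_b^\infty$. If $|\gamma|>m$, this equals $\sum_j\chi^{a-m-1}c_jA_{n+j}$. Thus the UFG condition holds at level $m$, and Lemma 2.1 applies.

Now choose $\varrho$ with $\chi=\varepsilon^{1/m}$. At this value of $\varrho$ we have $A_\gamma=\chi^{|\gamma|}V_\gamma$ for all $\gamma\in\mathcal A_N$. By Brownian scaling, the diffusion $\xi$ started from $(t,x,\varrho)$ has at time $(s-t)/\chi^2\le1$ the law of $(s,X_s^{\varepsilon,t,x},\varrho)$. Apply Lemma 2.1 at that time to $\varphi$, viewed as a function of $x$ alone. The fields $A_\gamma$ differentiate only in $x$, and a factor $\chi^\kappa$ appears on both sides. Cancel it and use Hölder's inequality. □

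**4. The case $f=0$.** Here $u(t,\cdot)=P_{t,T}g$ and $Y_t=E_tg(X_T)$.

4.1. *A counterexample.* We first show that some condition linking $g$ and $X$ is necessary.

EXAMPLE 1. *Let $T=1$, $d=2$, $n=1$ and $\eta\in(0,1)$. There is $h\in C_b^\infty(\mathbb R^2)$ such that, for*

$$
X^1_t=W_t,\qquad X^2_t=\int_0^th(s,X^1_s)\,ds,\qquad g(x)=\mathbb 1_{\{x_2>0\}},
$$

*the following holds with probability at least $1-\eta$: $Z$ is essentially unbounded on every subinterval of $[0,1]$.*

PROOF. Let $(t_k)$ be dense in $(0,1)$ and $p_k=\frac\eta2\,2^{-k^2}$. We construct open sets $O_k\subset(0,t_k)\times\mathbb R$ by induction. Let $H_k$ be the event that the graph of $W$ meets $O_k$, and let $Q^k_t=P\{H_1^c\cap\dots\cap H_k^c\,|\,\mathcal F_t\}$, with $Q^0=1$. These are bounded continuous martingales.

Given $O_1,\dots,O_{k-1}$, choose $s_k\in(0,t_k)$ so that

$$
t_k-s_k\le p_k^4,\qquad E|D_k|\le p_k^2,\quad\text{where } D_k=Q^{k-1}_{t_k}-Q^{k-1}_{s_k}.
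$$

Take $O_k=(t_k-\tau,t_k)\times G$, where $G=\bigcup_{j\in\mathbb Z}(j\rho,(j+p_k)\rho)$ and $\tau<t_k-s_k$. Let $G'$ be the $(\rho p_k/4)$-neighborhood of $G$. Then

$$
\{W_{t_k}\in G\}\subset H_k\subset\{W_{t_k}\in G'\}\cup\Big\{\sup_{t_k-\tau\le s\le t_k}|W_s-W_{t_k}|\ge\rho p_k/4\Big\}.
$$

The periodic sets $G$ and $G'$ have densities $p_k$ and $3p_k/2$. Choosing first $\rho$ and then $\tau$ small, we obtain

$$
(4.1)\qquad p_k/2\le P\{H_k|\mathcal F_{s_k}\}\le2p_k .
$$

Let $h=\sum c_kh_k$, where $0\le h_k\in C_b^\infty$, $\{h_k>0\}=O_k$, and the $c_k>0$ decrease so fast that $h\in C_b^\infty$. Then $\{X_1^2=0\}$ is the event $\Omega_0=\bigcap H_k^c$, and $P(\Omega_0)\ge1-\eta$. Also $Y=1-Q$ with $Q_t=P\{\Omega_0|\mathcal F_t\}$.

Note that $Q^k-Q$ is a nonnegative martingale with mean at most $2\sum_{j>k}p_j$. By the inequalities of Markov and Doob and the Borel–Cantelli lemma, almost surely each of

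$$
|D_k|,\qquad E_{s_k}|D_k|,\qquad \sup_t(Q^k_t-Q_t)
$$

is at most $p_k/k$ for all large $k$. On $\Omega_0$ we have $Q^k_{t_k}=Q^{k-1}_{t_k}$, while (4.1) gives

$$
Q^k_{s_k}=Q^{k-1}_{s_k}-E_{s_k}\{\mathbb 1_{H_k}Q^{k-1}_{t_k}\}\le(1-p_k/2)\,Q^{k-1}_{s_k}+E_{s_k}|D_k| .
$$

Hence, on $\Omega_0$ and for large $k$,

$$
Q_{t_k}-Q_{s_k}\ge p_k\big(\tfrac12\inf_tQ_t-3/k\big).
$$

A nonnegative martingale stays at $0$ after reaching it, so $\inf_tQ_t>0$ a.s. on $\Omega_0$. Every interval contains $[s_k,t_k]$ for infinitely many $k$, and $t_k-s_k\le p_k^4$. Thus, on $\Omega_0$, $Y$ is not $\frac13$-Hölder continuous on any interval. But $Y$ is a Brownian motion run with the clock $\int Z^2ds$, so it is $\frac13$-Hölder continuous on each interval where $Z$ is essentially bounded. □

4.2. *The regular set.* Define

$$
\Gamma=\{(t,x):\ \lambda_\alpha(t,x)<\infty\text{ for some }\alpha\in(0,1]\}.
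$$

Condition (1.4) says that $(0,x)\in\Gamma$. The set $\Gamma$ does not depend on $f$.

LEMMA 4.1. (i) *If $g$ is $\beta$-Hölder continuous, $\beta\in(0,1]$, then $\lambda_\beta$ is bounded on $[0,T]\times\mathbb R^d$.*

(ii) *Let $g=\mathbb 1_{\{\phi>K\}}$ with $\phi$ Lipschitz, and fix $x$. Then $(0,x)\in\Gamma$ for all $K$ outside a set of Hausdorff dimension zero.*

(iii) *Let $\lambda_\alpha(0,x)<\infty$, $p>1$ and $\alpha'=\alpha/(2p)$. Then $\sup_{0\le t\le T}\lambda_{\alpha'}(t,X_t)$ is bounded by a random variable in $L^{2p}$. In particular, almost surely $(t,X_t)\in\Gamma$ for all $t$.*

PROOF. Part (i) is clear. For (ii), let $\mu$ be the law of $\phi(X_T)$. Then $\omega(0,x;\delta)^2\le\mu([K-C\delta,K+C\delta])$. For each $a\in(0,1]$, the set of $K$ with $\limsup_{\delta\to0}\delta^{-a}\mu([K-\delta,K+\delta])=\infty$ has zero $a$-dimensional Hausdorff measure [14, Theorem 6.9]. An exceptional strike belongs to all these sets.

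For (iii), let $\psi=\sum_{k\ge0}4^{k\alpha'}o_{2^{-k}}^2$. Then $\lambda_{\alpha'}(t,y)^2\le C(1+P_{t,T}\psi(y))$. Since $o_\delta$ is bounded,

$$
\|\psi(X_T)\|_p\le C\sum_k4^{k\alpha'}\omega(0,x;2^{-k})^{2/p}<\infty .
$$

Being nonnegative and lower semicontinuous, $\psi$ is an increasing limit of bounded continuous functions $\psi_j\ge0$. Each $P_{t,T}\psi_j(X_t)$ is a continuous martingale. Doob's inequality and monotone convergence give $\sup_tP_{t,T}\psi(X_t)\in L^p$. □

4.3. *Derivative bounds.* Let $\|g\|_{C^\beta}$ be the sum of the supremum norm of $g$ and its $\beta$-Hölder seminorm.

THEOREM 4.2. *Assume* (A1) *and $f=0$. Let $\beta\in(0,1]$, and let $\gamma_1,\dots,\gamma_k\in\mathcal A_n$ have total weight $\kappa$. For every $g$ with $\|g\|_{C^\beta}<\infty$ and every $t<T$, the derivative $V_{\gamma_1}\cdots V_{\gamma_k}u(t,\cdot)$ exists and is continuous, and*

$$
(4.2)\qquad |V_{\gamma_1}\cdots V_{\gamma_k}u(t,x)|\le C(T-t)^{(\beta-\kappa)/2}\|g\|_{C^\beta},
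$$

*with $C$ independent of $g$.*

PROOF. Assume $\|g\|_{C^\beta}=1$. Choose $m$ with $m\beta2^{-k}\ge2\kappa+1$, and put

$$
\ell_j=2^{-j}\sqrt{T-t},\qquad\varepsilon_j=\ell_j^m,\qquad v_j=u^{\varepsilon_j}(t,\cdot).
$$

Since $\|X_T^\varepsilon-X_T\|_2\le C\varepsilon$, we have $|v_j-u(t,\cdot)|\le C\varepsilon_j^\beta$.

Write $v_j=P^{\varepsilon_j}_{t,t+\ell_j^2}u^{\varepsilon_j}(t+\ell_j^2,\cdot)$. By Theorem 3.2, any product of the fields $V_{\gamma_i}$ of total weight at most $2\kappa$, applied to $v_j$, is bounded by $C\ell_j^{-2\kappa}$.

Let $a_i$ be the supremum norm of $V_{\gamma_{k-i+1}}\cdots V_{\gamma_k}(v_{j+1}-v_j)$, so that $a_0\le C\varepsilon_j^\beta$. Landau's inequality along integral curves reads $\|V\varphi\|_\infty^2\le4\|\varphi\|_\infty\|V^2\varphi\|_\infty$. It gives $a_i^2\le Ca_{i-1}\ell_j^{-2\kappa}$. By induction,

$$
a_i\le C\varepsilon_j^{\beta2^{-i}}\ell_j^{-2\kappa}\le C\ell_j,\qquad 0\le i\le k .
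$$

So the series $u(t,\cdot)=v_0+\sum_j(v_{j+1}-v_j)$ can be differentiated term by term, with uniform convergence at each stage. The sum over $j$ contributes at most $C\ell_0$ to (4.2).

Finally, $v_0=P^{\varepsilon_0}_{t,T}g_{\varepsilon_0}$. Fix $x$ and apply (3.3), with $p=2$, to $g_{\varepsilon_0}$ minus the constant $g_{\varepsilon_0}(x)$. This gives $|V_{\gamma_1}\cdots V_{\gamma_k}v_0(x)|\le C\ell_0^{\beta-\kappa}$. □

REMARK 4.3. Estimate (4.2) is false for $\beta=0$, that is, with the supremum norm on the right, even for smooth $g$. Otherwise we could approximate the payoff of Example 1 boundedly and pointwise by smooth functions and conclude that $|Z_t|\le C(T-t)^{-1/2}$ almost everywhere.

4.4. *Cubature.* For $q\ge1$ and an integer $\nu\ge2$, consider the time net

$$
(4.3)\qquad t_i=T-T(1-i/\nu)^q,\qquad 0\le i\le\nu .
$$

A cubature formula of degree $k\ge2$ is a random continuous path of bounded variation on $[0,1]$, taking finitely many values, whose iterated integrals of weight at most $k$ have the same expectations as the Stratonovich iterated integrals of $W$ [12]. The letter $0$ stands for integration in time. In the Stratonovich form of the forward equation, replace $W$ on the intervals $[t_i,t_{i+1}]$ by independent rescaled copies of this path, and call the solution $\bar X$.

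For $\varphi\in C_b^\infty$, the stochastic Taylor formula (see [12, 3]) bounds the error of one step of length $h$ from $(t,x)$:

$$
(4.4)\qquad |E\varphi(t+h,\bar X_{t+h})-E\varphi(t+h,X_{t+h})|\le C\sum_{k<|\gamma|\le k+2}h^{|\gamma|/2}\sup_{[t,t+h]\times\mathbb R^d}|V_{i_1}\cdots V_{i_j}\varphi| .
$$

The sum is over the words $\gamma=(i_1,\dots,i_j)$ in the letters $0,\dots,n$.

COROLLARY 4.4. *Assume* (A1) *and* (A3).

(i) *If $\beta\in(0,1]$, $\|g\|_{C^\beta}<\infty$ and $q>(k-1)/\beta$, then*

$$
|Eg(\bar X_T)-Eg(X_T)|\le C\|g\|_{C^\beta}\,\nu^{-(k-1)/2}.
$$

(ii) *If $(0,x)\in\Gamma$ and $\eta\in(0,1)$, then for all sufficiently large $q$ this error is $O(\nu^{\eta-(k-1)/2})$.*

PROOF. (i) By mollification we may assume $g\in C_b^\infty$ and $\|g\|_{C^\beta}\le1$. Then $u$ is smooth with bounded derivatives, and $V_0u=-\frac12\sum_{i=1}^nV_i^2u$. Move each $V_0$ to the right by means of $V_0V_\gamma=V_\gamma V_0-V_{\gamma0}$. This turns $V_{i_1}\cdots V_{i_j}u$ into a linear combination of derivatives as in (4.2), of the same total weight.

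Write the error as $\sum_iE\{u(t_{i+1},\bar X_{t_{i+1}})-u(t_i,\bar X_{t_i})\}$. If $j=\nu-i\ge2$, then $t_{i+1}-t_i\le C(T-t_{i+1})/j$. By (4.4) and (4.2), the $i$th term is at most $Cj^{-(k+1)/2}(j/\nu)^{q\beta/2}$ in absolute value. The last term is at most $C\nu^{-q\beta/2}$, by the Hölder continuity of $g$. Summation gives (i).

(ii) Let $\lambda_\alpha(0,x)<\infty$. Mollify, at scale $\delta$, the infimum and the supremum of $g$ over open balls of radius $\delta$. We get functions $g^-\le g\le g^+$ with $g^+-g^-\le o_{2\delta}$ and $\|g^\pm\|_{C^\beta}\le C\delta^{-\beta}$. By (i), the error is $O(\delta^{-\beta}\nu^{-(k-1)/2}+\delta^\alpha)$. Take $\delta=\nu^{-k/\alpha}$ and $\beta=\eta\alpha/k$. □

**5. General case.**

5.1. *Main results.* For $0<h\le T-t$ put

$$
\zeta_h(t,x)=\frac1h\,E\{u(t+h,X^{t,x}_{t+h})(W_{t+h}-W_t)\}.
$$

THEOREM 5.1. *Assume* (A1)–(A3).

(i) *Let $(t,x)\in\Gamma$ and $t<T$. Then the derivatives $V_iu(t,x)$, $1\le i\le n$, exist, and*

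$$
z(t,x):=(V_1u,\dots,V_nu)(t,x)=\lim_{h\downarrow0}\zeta_h(t,x).
$$

(ii) *For every $\alpha\in(0,1]$, on $\Gamma\cap\{t<T\}$,*

$$
|z(t,x)|\le C\,\frac{\big(\operatorname{Var}g(X_T^{t,x})\big)^{1/2}}{\sqrt{T-t}}+C\lambda_\alpha(t,x)\sqrt{T-t}.
$$

(iii) *Let $(0,x)\in\Gamma$. Then $z(t,X_t)$ is a version of $Z$, and its paths are almost surely continuous on $[0,T)$. For this version, $\sup_{t<T}\sqrt{T-t}\,|Z_t|$ has moments of all orders.*

(iv) *If $g$ is $\beta$-Hölder continuous, $\beta\in(0,1]$, then $z$ is continuous on $[0,T)\times\mathbb R^d$ and $|z(t,x)|\le C(T-t)^{(\beta-1)/2}$.*

From now on $Z$ denotes the version in (iii). Recall $\Theta$ from (2.1).

THEOREM 5.2. *Assume* (A1)–(A3) *and $\lambda_\alpha(0,x)<\infty$. Let $\theta\in(0,1)$ be such that $\Theta(t)=O((T-t)^\theta)$; every $\theta<\alpha$ has this property. Then the following hold, with constants that may depend on $x$.*

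(i) *For all $0\le s_0<\dots<s_k\le t<T$,*

$$
E|Z_t|^2+\sum_{j<k}E|Z_{s_{j+1}}-Z_{s_j}|^2\le C(T-t)^{\theta-1}.
$$

(ii) *For the net* (4.3),

$$
\sum_{i<\nu}\int_{t_i}^{t_{i+1}}E|Z_t-Z_{t_i}|^2dt\le\begin{cases}C\nu^{-\theta},&q=1,\\ C\nu^{-1},&q>1/\theta.\end{cases}
$$

REMARK 5.3. (a) By Lemma 4.1(ii), both theorems apply to a digital option for all strikes outside a set of Hausdorff dimension zero. When $f=0$, the sum in Theorem 5.2(ii) is the mean square error made by freezing $Z$ between the dates $t_i$. The order $\nu^{-1}$ cannot be improved even for $X=W$ and $g=\sin$.

(b) In Example 1 of [17] the volatility is $(1-t)_+^a$, where $a$ can be arbitrarily large, $g$ is Hölder continuous with an exponent depending on $a$, and $\sigma u_x$ blows up at $t=1<T$. Truncating $g$ does not affect this. Hence Theorem 5.1(iv) fails if $C_b^\infty$ is replaced by any $C_b^k$.

(c) No comparison principle is used below, so the proofs also apply to vector-valued $Y$.

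5.2. *Estimates for the approximating equation.* Put

$$
M_\varepsilon(t,x)=\sup_{t\le s\le T}\|Y^{\varepsilon,t,x}_s-u^\varepsilon(t,x)\|_2\le C .
$$

In the next lemma we estimate $V_\gamma u^\varepsilon$ and $V_iV_\gamma u^\varepsilon$ together, which requires only the first derivatives of the driver. This device is taken from [2].

LEMMA 5.4. *Let $m\ge1$ and $0<\ell\le\min(\varepsilon^{1/m},\sqrt{T-t})$. Then, for $1\le i,j\le n$, at the point $(t,x)$,*

$$
(5.1)\qquad \ell|V_iu^\varepsilon|+\ell^2|V_jV_iu^\varepsilon|+\ell^3|\mathcal L^\varepsilon V_iu^\varepsilon|\le C\big(M_\varepsilon(t,x)+\ell^3\big).
$$

PROOF. It suffices to treat $\ell\le\ell_*$ for a constant $\ell_*>0$, since the estimate for $\ell_*$ implies it for $\ell\in[\ell_*,1]$. Write $v=u^\varepsilon$, $F=f_\varepsilon(\cdot,\cdot,v,z^\varepsilon)$, $\mathcal L=\mathcal L^\varepsilon$ and $P=P^\varepsilon$. With $\gamma$ ranging over $\mathcal A_N$, define the functions

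$$
[\varphi]_1=\sum_{|\gamma|\le m}\ell^{|\gamma|}|V_\gamma\varphi|,\qquad
[\varphi]_2=[\varphi]_1+\sum_{|\gamma|\le m}\sum_{i=1}^N\ell^{|\gamma|+1}|V_iV_\gamma\varphi| .
$$

*Step 1. Commutators.* Let $m<|\gamma|\le m+2$. Then $V_\gamma=\varepsilon^{-1}\sum_jc_jV_{n+j}$, where $c_j$ and $\nabla c_j$ are bounded uniformly in $\varepsilon$. Also $\ell^{|\gamma|}\varepsilon^{-1}\le\ell$, because $\ell^m\le\varepsilon$. Therefore

$$
(5.2)\qquad \ell^{|\gamma|}|V_\gamma\varphi|+\ell^{|\gamma|+1}|V_iV_\gamma\varphi|\le C[\varphi]_2\qquad\text{whenever }|\gamma|\le m+2 .
$$

We have the identities

$$
[V_\gamma,\mathcal L]=V_{\gamma0}+\sum_{i=1}^N\big(V_iV_{\gamma i}+\tfrac12V_{\gamma ii}\big),\qquad V_\gamma V_i=V_iV_\gamma+V_{\gamma i}.
$$

The first derivatives of $f_\varepsilon$ in $(x,y,z)$ are bounded uniformly in $\varepsilon$. So (5.2) and the chain rule give, for $|\gamma|\le m$,

$$
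(5.3)\qquad \ell^{|\gamma|}\big|[V_\gamma,\mathcal L]\varphi\big|\le C\ell^{-2}[\varphi]_2,\qquad [F]_1\le C\big(\ell+\ell^{-1}[v]_2\big).
$$

*Step 2. The linear equation.* For $s\in[t,t+\ell^2]$ put $\|\varphi\|_{(s)}=\|\varphi(s,X_s^{\varepsilon,t,x})\|_2$. By (3.3) with $p=2$ and the Markov property, for $s<r$ in this interval,

$$
(5.4)\qquad \|P_{s,r}\varphi\|_{(s)}+\ell\,\|V_iP_{s,r}\varphi\|_{(s)}\le C\ell(r-s)^{-1/2}\|\varphi\|_{(r)} .
$$

Fix $r$ and $\varphi\in C_b^\infty(\mathbb R^d)$, and let $w(s,\cdot)=P_{s,r}\varphi$. Then $\mathcal Lw=0$, so $\mathcal LV_\gamma w=-[V_\gamma,\mathcal L]w$. Duhamel's formula gives

$$
V_\gamma w(s,\cdot)=P_{s,r}V_\gamma\varphi+\int_s^rP_{s,s'}\big([V_\gamma,\mathcal L]w\big)(s',\cdot)\,ds' .
$$

By (5.3) and (5.4), the bounded function $y(s)=\|[w]_2\|_{(s)}$ satisfies

$$
y(s)\le C\ell(r-s)^{-1/2}\|[\varphi]_1\|_{(r)}+C\ell^{-1}\int_s^r(s'-s)^{-1/2}y(s')\,ds' .
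$$

Inserting this inequality into itself replaces the last term by $C\ell^{-2}\int_s^ry(s')\,ds'$. Since $r-s\le\ell^2$, Gronwall's inequality yields

$$
(5.5)\qquad \|[P_{s,r}\varphi]_2\|_{(s)}\le C\ell(r-s)^{-1/2}\|[\varphi]_1\|_{(r)} .
$$

*Step 3. The nonlinear equation.* Let $t'=t+\ell^2$, $s\in[t,t')$ and $r=(s+t')/2$. By (3.1),

$$
v(s,\cdot)=P_{s,r}v(r,\cdot)+\int_s^rP_{s,s'}F(s',\cdot)\,ds' .
$$

To the first term we apply (3.3), after subtracting the constant $v(t,x)$. To the second we apply (5.5) and (5.3). This gives

$$
\|[v]_2\|_{(s)}\le C\Big(\frac{\ell^2}{t'-s}\Big)^{(m+1)/2}M_\varepsilon(t,x)+C\ell^3+C\ell\sup_{s\le s'\le r}\|[v]_2\|_{(s')} .
$$

Let

$$
S=\sup_{t\le s<t'}\Big(\frac{t'-s}{\ell^2}\Big)^{(m+1)/2}\|[v]_2\|_{(s)},
$$

which is finite because the derivatives of $v$ are bounded. Since $t'-s'\ge(t'-s)/2$ for $s'\le r$, we get $S\le C(M_\varepsilon(t,x)+\ell^3)+C\ell S$. If $\ell_*$ is small, the last term is absorbed. Taking $s=t$,

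$$
[v]_2(t,x)\le C\big(M_\varepsilon(t,x)+\ell^3\big).
$$

This bounds the first two terms of (5.1). The third is bounded by (5.3), since $\mathcal LV_iv=-V_iF-[V_i,\mathcal L]v$. □

We shall also need a finer bound on $M_\varepsilon$. The backward equation gives

$$
M_\varepsilon(s,y)^2\le CE\int_s^T\big(|Z_r^{\varepsilon,s,y}|^2+|\widetilde Z_r^{\varepsilon,s,y}|^2\big)dr+C(T-s)^2 .
$$

Hence, for the initial point $(t_0,x)$ and $t_0\le t\le s$, the Markov property and (2.1) imply

$$
(5.6)\qquad \|M_\varepsilon(s,X^\varepsilon_s)\|_2\le C\big(\Theta(t)^{1/2}+T-t+\Delta_\varepsilon(t_0,x)\big).
$$

5.3. *Convergence of the derivatives.* Given $\alpha\in(0,1]$, we fix from now on

$$
m=\lceil20/\alpha\rceil,\qquad\varepsilon=\ell^m,\qquad 0<\ell\le1 .
$$

Then Lemma 3.1 reads

$$
(5.7)\qquad \Delta_\varepsilon(t,x)\le C\lambda_\alpha(t,x)\,\ell^{10}.
$$

LEMMA 5.5. *Let the initial point $(t_0,x)$ satisfy $\lambda:=\lambda_\alpha(t_0,x)<\infty$. For each $t\in[t_0,T)$, the random variables $\zeta_h(t,X_t)$ converge in $L^2$, as $h\downarrow0$, to a limit $\bar Z_t$, and*

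$$
(5.8)\qquad \|Z^\varepsilon_t-\bar Z_t\|_2\le C\lambda\ell^4\qquad\text{whenever }2\ell^2\le T-t .
$$

PROOF. Let $h\le\ell^2$ and $\delta W=W_{t+h}-W_t$. On $[t,t+h]\times\mathbb R^d$, Lemma 5.4 gives $|z^\varepsilon|\le C\ell^{-1}$ and $|\mathcal L^\varepsilon z^\varepsilon|\le C\ell^{-3}$. In particular $|f_\varepsilon|\le C\ell^{-1}$ along the solution on $[t,t+h]$.

Multiply the backward equation by $\delta W$ and condition on $\mathcal F_t$:

$$
\frac1hE_t\{Y^\varepsilon_{t+h}\,\delta W\}=\frac1h\int_t^{t+h}E_tZ^\varepsilon_s\,ds-\frac1hE_t\Big\{\delta W\int_t^{t+h}f_\varepsilon\,ds\Big\}.
$$

By Itô's formula the first term on the right differs from $Z^\varepsilon_t$ by at most $Ch\ell^{-3}$. The second is at most $Ch^{1/2}\ell^{-1}$ in absolute value. By the Markov property, $\zeta_h(t,X_t)=h^{-1}E_t\{Y_{t+h}\,\delta W\}$. Therefore

$$
\|Z_t^\varepsilon-\zeta_h(t,X_t)\|_2\le C\big(h\ell^{-3}+h^{1/2}\ell^{-1}+h^{-1/2}\Delta_\varepsilon(t_0,x)\big).
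$$

By (5.7), the right side is at most $C\lambda\ell^4$ for all $h\in[(\ell/2)^{10},\ell^{10}]$. So $h\mapsto\zeta_h(t,X_t)$ oscillates in $L^2$ by at most $C\lambda\ell^4$ on this interval. Replace $\ell$ by $2^{-k}\ell$ and sum over $k\ge0$. This proves the convergence and (5.8). □

5.4. *Proof of Theorem* 5.1. Taking $t=t_0$ in Lemma 5.5, we see that $\lim_h\zeta_h(t,x)$ exists on $\Gamma\cap\{t<T\}$. For the moment, let $z(t,x)$ denote this limit. For every $\alpha$,

$$
(5.9)\qquad |z^\varepsilon(t,x)-z(t,x)|\le C\lambda_\alpha(t,x)\,\ell^4\qquad\text{whenever }2\ell^2\le T-t .
$$

(i) Let $\lambda=\lambda_\alpha(t,x)<\infty$, and let $x_s$ be the integral curve of $V_i(t,\cdot)$ with $x_0=x$. For small $s\neq0$ take $\ell=|s|^{1/3}$. By Taylor's formula, (5.1) and (5.9),

$$
|u^\varepsilon(t,x_s)-u^\varepsilon(t,x)-sz_i(t,x)|\le Cs^2\ell^{-2}+C\lambda|s|\ell^4\le C\lambda|s|^{4/3}.
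$$

By (5.7), $|u^\varepsilon-u|(t,x)\le C\lambda\ell^{10}$. It remains to estimate $u^\varepsilon-u$ at $(t,x_s)$, a point that is not known to lie in $\Gamma$.

Put $H=P^\varepsilon_{t,T}\,o_{3\sqrt\varepsilon}^2$. By (3.2),

$$
\omega(t,x_s;2\sqrt\varepsilon)^2\le H(x_s)+C\varepsilon,\qquad H(x)\le\omega(t,x;4\sqrt\varepsilon)^2+C\varepsilon\le C\lambda^2\ell^{20}.
$$

Write $H=P^\varepsilon_{t,t+\ell^2}\varphi$ with $\varphi=P^\varepsilon_{t+\ell^2,T}\,o^2_{3\sqrt\varepsilon}$. Then $0\le\varphi\le C$, and $\varphi\in C_b^\infty$ by uniform parabolicity. Theorem 3.2 with $p=4/3$ gives

$$
|V_iH|\le C\ell^{-1}H^{3/4}.
$$

Thus $H^{1/4}$ is Lipschitz along the curve, with constant $C/\ell$. As $|s|/\ell=\ell^2$, we get $H(x_s)\le CH(x)+C\ell^8\le C\lambda^2\ell^8$. Now Lemma 3.1 yields $|u^\varepsilon-u|(t,x_s)\le C\lambda\ell^4$. Altogether,

$$
|u(t,x_s)-u(t,x)-sz_i(t,x)|\le C\lambda|s|^{4/3},
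$$

so $V_iu(t,x)$ exists and equals $z_i(t,x)$.

(ii) Take $\ell^2=(T-t)/4$. By (5.9) and (5.1),

$$
|z(t,x)|\le C\ell^{-1}\big(M_\varepsilon(t,x)+\ell^3\big)+C\lambda_\alpha(t,x)\ell^4 .
$$

Apply (5.6) with $t_0=s=t$, in which case $\Theta(t)=\operatorname{Var}g(X_T^{t,x})$, and then (5.7).

(iii) By Lemma 4.1(iii), $\sup_t\lambda_{\alpha'}(t,X_t)<\infty$ a.s. for some $\alpha'>0$. By (5.9) for the exponent $\alpha'$, the continuous paths $t\mapsto z^\varepsilon(t,X_t)$ converge to $t\mapsto z(t,X_t)$, uniformly on compact subsets of $[0,T)$. The limit is therefore continuous.

For fixed $t$, $\zeta_h(t,X_t)\to z(t,X_t)$ a.s., so $\bar Z_t=z(t,X_t)$ a.s. By (5.8), $Z^\varepsilon\to z(\cdot,X)$ in $L^2([0,t]\times\Omega)$ for every $t<T$. By (5.7), $Z^\varepsilon\to Z$ in the same space. Hence $z(\cdot,X)$ is a version of $Z$. The moment bounds follow from (ii) and Lemma 4.1(iii), where $p$ is arbitrary.

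(iv) By Lemma 4.1(i) and (5.9), $z^\varepsilon\to z$ uniformly on $[0,t]\times\mathbb R^d$ for every $t<T$. The bound follows from (ii), because $\operatorname{Var}g(X_T^{t,x})\le C(T-t)^\beta$. □

5.5. *Proof of Theorem* 5.2. For any $\delta>0$ and $p\ge2$,

$$
\Theta(t)\le E|g(X_T)-g(X_t)|^2\le\omega(0,x;\delta)^2+CP\{|X_T-X_t|\ge\delta\}\le C\delta^{2\alpha}+C\delta^{-p}(T-t)^{p/2}.
$$

If $\theta<\alpha$, the choice $\delta=(T-t)^{\theta/(2\alpha)}$ with $p$ large gives $\Theta(t)\le C(T-t)^\theta$.

(i) For a process $D$ on an interval $I$, let $\mathcal V_I(D)^2$ be the supremum of $\sum_jE|D_{s_{j+1}}-D_{s_j}|^2$ over all finite increasing sequences in $I$. Then $\mathcal V_I$ is a seminorm, it is subadditive in $I$, and it is lower semicontinuous under $L^2$ convergence at each time.

Suppose $dD=\mu_s\,ds+dm_s$, where $m$ is a square integrable martingale. Then

$$
E|D_{s'}-D_s|^2=E|D_{s'}|^2-E|D_s|^2-2E\Big\{D_s\cdot\int_s^{s'}\mu_r\,dr\Big\}.
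$$

Summing, we obtain

$$
(5.10)\qquad \mathcal V_I(D)^2\le a^2+2a\int_I\|\mu_s\|_2\,ds,\qquad a=\sup_{s\in I}\|D_s\|_2 .
$$

Fix $t<T$ and let

$$
I=[t,(t+T)/2],\qquad \ell_k=2^{-k-1}\sqrt{T-t},\qquad\varepsilon_k=\ell_k^m .
$$

Then $2\ell_k^2\le T-s$ for $s\in I$. The drift of $Z^{\varepsilon}$ is $(\mathcal L^\varepsilon z^\varepsilon)(s,X_s^\varepsilon)$.

For $D^k=Z^{\varepsilon_{k+1}}-Z^{\varepsilon_k}$, (5.8) gives $\sup_I\|D_s^k\|_2\le C\ell_k^4$, and (5.1) bounds the drift by $C\ell_k^{-3}$. By (5.10), $\mathcal V_I(D^k)\le C\ell_k^{1/2}$.

For $Z^{\varepsilon_0}$, (5.6) and (5.7) give $\|M_{\varepsilon_0}(s,X_s^{\varepsilon_0})\|_2\le C\ell_0^\theta$ on $I$. By (5.1), $\|Z^{\varepsilon_0}_s\|_2\le C\ell_0^{\theta-1}$, and the drift has $L^2$ norm at most $C\ell_0^{\theta-3}$. Since $I$ has length $2\ell_0^2$, (5.10) yields $\mathcal V_I(Z^{\varepsilon_0})\le C\ell_0^{\theta-1}$.

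For each $s\in I$ we have $Z_s=Z_s^{\varepsilon_0}+\sum_kD_s^k$ in $L^2$. Hence

$$
\sup_{s\in I}\|Z_s\|_2+\mathcal V_I(Z)\le C(T-t)^{(\theta-1)/2}.
$$

Now sum over the intervals $[T(1-2^{-j}),T(1-2^{-j-1})]$ that meet $[0,t]$. As $\theta<1$, the sum is geometric, and (i) follows.

(ii) For $k\ge1$, group together the indices $i$ with $2^k\le\nu-i<2^{k+1}$. Within this group,

$$
t_{i+1}-t_i\le C2^{k(q-1)}\nu^{-q},\qquad T-t_{i+1}\ge T(2^{k-1}/\nu)^q .
$$

Bound each integral by the length of its interval times the supremum of its integrand, and apply (i). The group contributes at most

$$
C2^{k(q-1)}\nu^{-q}(2^k/\nu)^{q(\theta-1)}=C\nu^{-q\theta}2^{k(q\theta-1)} .
$$

By the bound on $E|Z_t|^2$, the last interval $[t_{\nu-1},T]$ contributes at most $C\nu^{-q\theta}$. Summing over $2^k\le\nu$ gives $C\nu^{-\theta}$ when $q=1$, and $C\nu^{-1}$ when $q\theta>1$. □
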